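\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}{}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ms}{\operatorname{ms}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\Gamma}
\newcommand{\hh}{\hat h}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
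\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Brauer graph algebras and quadratic differentials]{Brauer graph algebras, stability conditions and quadratic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16E35, 16G60; Secondary 30F30, 13F60}
\keywords{Brauer graph algebras, tame symmetric algebras, tilting complexes, stability conditions, quadratic differentials}

\begin{abstract}
We show that the space of all Bridgeland stability conditions on the bounded derived category of a non-local Brauer graph algebra, taken modulo autoequivalences, is a stratum of meromorphic quadratic differentials. The vertices of the graph become the double poles, its faces become the other singular points, and Kauer moves become wall-crossings. The main step holds for every tame symmetric algebra: the stability conditions whose hearts are module categories are dense, and any stability condition whose central charge is non-zero on some projective module becomes one of these after a rotation.
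\end{abstract}

\maketitle

\section*{Introduction}

The flip of a diagonal in a triangulated surface enters representation theory in two ways. In cluster theory it is a mutation~\cite{FST}. Bridgeland and Smith~\cite{BS} found the continuous object behind these mutations: modulo autoequivalences, a component of the space of stability conditions on the associated $3$-Calabi--Yau category is a moduli space of quadratic differentials. For self-injective algebras the flip is a derived equivalence. Marsh and Schroll~\cite{MS} observed that Brauer graphs are ribbon graphs and that the flip is an instance of the tilting move of Kauer~\cite{Kauer}, so that a marked surface determines a Brauer graph algebra up to derived equivalence.

The algebras in such a derived equivalence class are now known. Antipov and Zvonareva~\cite{AZ} proved that they are all Brauer graph algebras, and Opper and Zvonareva~\cite{OZ} classified them by the multiplicities of the vertices, the perimeters of the faces and whether or not the graph is bipartite. It is natural to ask for a geometric object which accounts for these invariants, for the Kauer moves, and for the parallel with cluster mutation.

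We show that the space of stability conditions provides one. For a Brauer graph $\G$, let $\Q(\G)$ be the moduli space of quadratic differentials with a double pole for each vertex, labelled by its multiplicity, and a marked point of order $p-2$ for each face of perimeter $p$. The differential is required to be a square exactly when $\G$ is bipartite. Our main result, Theorem~\ref{t:main}, is that whenever $\G$ has at least two edges there is an orbifold covering
\[
\Stab\big(D^b(A_\G)\big)\longrightarrow \Q(\G)
\]
whose fibres are the orbits of the group of autoequivalences. The statement concerns every component on both sides, and holds for all multiplicities and in every characteristic.

The difficulty is to control an arbitrary stability condition, since the derived category is in general wild and we have no list of its objects. We do this without using the surface. Theorem~\ref{t:tame} says that, for \emph{any} tame symmetric algebra, the stability conditions whose hearts are module categories are dense. It also says that, outside an explicit analytic subset, every stability condition can be rotated to one of these. For Brauer graph algebras that subset turns out to be empty.

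The closest earlier results are the following. Haiden, Katzarkov and Kontsevich~\cite{HKK} identified moduli spaces of flat surfaces with unions of components of the stability spaces of topological Fukaya categories, and Takeda~\cite{Takeda} showed that there are no other components in the fully stopped case. Christ, Haiden and Qiu~\cite{CHQ} obtained components of stability spaces in a similar way for relative graded Brauer graph algebras. A Brauer graph algebra whose graph is a tree, or has a single cycle and that of odd length, is tilting-discrete~\cite{AAC}, and its stability space is described by~\cite{AMY,PSZ}. We are not aware of an earlier description of the whole space for the other Brauer graph algebras. Theorem~\ref{t:tame} may be compared with the density of the $g$-vector fan of a tame algebra~\cite{PY}, which concerns two-term complexes only.

In Section 1 we collect what we need on Brauer graph algebras and stability conditions. Section 2 treats tame symmetric algebras. In Section 3 we attach a flat surface to a Brauer graph, realise each generic rotation of it by an explicit two-term tilting complex, and prove the main theorem. In Section 4 we relate the result to cluster theory and to the angulations of a disc studied in~\cite{MS}. Finally, Section 5 shows by example that tameness is needed, and that a rotation need not be a finite sequence of Kauer moves.

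\section{Brauer graph algebras and stability conditions}

Let $k$ be an algebraically closed field. Algebras are finite-dimensional, basic and connected, modules are finite-dimensional left modules, and $D=\Hom_k(-,k)$. We count algebras of finite type as tame. For a symmetric algebra $A$ with $n$ simple modules we write $\D=D^b(A)$, $\hom=\dim\Hom$, and $\chi(Q,X)=\sum_i(-1)^i\hom(Q,X[i])$ for $Q$ perfect. There is a natural isomorphism
\begin{equation}\label{e:CY}
\Hom(Q,X)\cong D\Hom(X,Q)\qquad (Q \text{ perfect},\ X\in\D).
\end{equation}

\subsection{Brauer graph algebras}

A \emph{Brauer graph} $\G$ is a finite set of half-edges with a fixed-point-free involution $\iota$, a permutation $s$, and a positive integer $m(v)$ for each orbit $v$ of $s$. The orbits of $\iota$, $s$ and $\iota s$ are the \emph{edges}, \emph{vertices} and \emph{faces}. The size of a vertex is its valency $\val(v)$, and the size of a face is its \emph{perimeter}. We write $\bar h$ for the edge containing $h$, and $\ell(h)=\ell(v)=m(v)\val(v)$ for $h\in v$. All Brauer graphs are connected and have at least two edges.

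Let $\Lambda_\G$ be the linear category with an object $P_e$ for each edge, generated by maps $a_h\colon P_{\overline{sh}}\to P_{\bar h}$, with the relations $a_ha_{h'}=0$ for $h'\ne sh$. The identities and the paths $a(h,j)=a_ha_{sh}\cdots a_{s^{j-1}h}$, $j\geq1$, form a basis. The \emph{Brauer graph algebra} $A_\G$ is the algebra whose indecomposable projective modules form the quotient of $\Lambda_\G$ by the relations $a(h,\ell(h))=a(\iota h,\ell(\iota h))$. It is tame and symmetric. Its symmetrising form $\lambda_\G$ is $1$ on the paths $a(h,\ell(h))$ and $0$ on all other closed paths. Thus $A_\G$ is obtained from the free category on the $a_h$ by factoring out the largest ideal on which $\lambda_\G$ vanishes.

Let $S_e$ be the top of $P_e$, and put $\rho_v=\sum_{h\in v}[S_{\bar h}]\in K_0(\D)$. Counting paths gives, for perfect $Q$,
\begin{equation}\label{e:cartan}
[Q]=\sum_v m(v)\,\chi(Q,\rho_v)\,\rho_v,\qquad \dim A_\G=\sum_v m(v)\val(v)^2 .
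\end{equation}
So the Cartan matrix is $\sum_v m(v)\rho_v\rho_v^{T}$, and the $\rho_v$ span the same subspace of $K_0(\D)\otimes\mathbb R$ as the perfect complexes.

\begin{theorem}\cite{AZ,OZ}\label{t:OZ}
Every algebra derived equivalent to $A_\G$ is a Brauer graph algebra. The algebras $A_\G$ and $A_{\G'}$ are derived equivalent if and only if $\G$ and $\G'$ have the same numbers of vertices, edges and faces, have the same multisets of multiplicities and of perimeters, and are both bipartite or both not.
\end{theorem}

That $A_\G$ determines $\G$ is shown in~\cite{AZ}. We need to keep track of the edges.

\begin{lemma}\label{l:labels}
The bijection between simple modules induced by an isomorphism $A_\G\cong A_{\G'}$ is also induced by an isomorphism $\G\cong\G'$.
\end{lemma}

\begin{proof}
Let $w_h$ be the word $(\bar h,\overline{sh},\dots,\overline{s^{\ell(h)-1}h})$. The module $\rad P_{\bar h}/\soc P_{\bar h}$ is the sum of two uniserial modules, possibly zero, whose composition series are $w_h$ and $w_{\iota h}$ without their first letters. So the algebra determines each pair $\{w_h,w_{\iota h}\}$. The word $w_{sh}$ is the cyclic shift of $w_h$. If the words are all distinct, they therefore determine $\iota$, $s$ and $m$.

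Otherwise $w_h=w_{\iota h}$ for some $h$. Then $w_{sh}=w_{s\iota h}$, so $s\iota h=\iota sh$ and $w_{sh}=w_{\iota sh}$. By connectedness $s$ commutes with $\iota$, and it permutes the $n$ edges cyclically in the order given by $w_h$. Either $s^n=1$ and there are two vertices, or $s^n=\iota$ and there is one. Theorem~\ref{t:OZ} distinguishes these cases, and in each of them $w_h$ determines the labelled graph.
\end{proof}

\subsection{Stability conditions}

Let $\Stab(\D)$ be the space of stability conditions $\sigma=(Z,\PP)$ of Bridgeland~\cite{Bridgeland} which have the support property with respect to $K_0(\D)\cong\mathbb Z^n$. This means that $\|[X]\|\le C|Z(X)|$ for some constant $C$ and all semistable $X$. The map $\sigma\mapsto Z$ is a local isomorphism of complex manifolds. The extreme Harder--Narasimhan phases and the mass $\ms_\sigma(X)$ of an object are continuous in $\sigma$. Moreover $\ms_\sigma\le 2\ms_{\sigma'}$ for all $\sigma'$ close to $\sigma$ \cite[\S8]{Bridgeland}. The \emph{heart} of $\sigma$ is $\PP(0,1]$, and its \emph{rotation} by $t\in\mathbb R$ is $\sigma_t=(e^{-i\pi t}Z,\PP(\,\cdot+t))$. Only countably many $\PP(t)$ are non-zero.

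We call the heart $\HH$ of a bounded $t$-structure \emph{finite} if its objects have finite length. Silting and tilting complexes coincide by~\eqref{e:CY}. So by~\cite{KY} finite hearts correspond to basic tilting complexes $T$, and the heart is the module category of $\End(T)^{\rm op}$, with the summands of $T$ as its indecomposable projectives. The \emph{chamber} $U(\HH)$ is the set of $\sigma$ for which the simple objects of $\HH$ lie in $\PP(0,1)$. It is open, its points have heart $\HH$, and the central charges of the simple objects identify it with $\mathbb H^n$, where $\mathbb H$ is the open upper half-plane. We say that $\HH'$ is a \emph{tilt} of $\HH$ if $\HH'=\langle\mathcal F[1],\T\rangle$ for a torsion pair $(\T,\mathcal F)$ in $\HH$. For finite hearts, this says that the tilting complex of $\HH'$ is a two-term complex over that of $\HH$.

\begin{lemma}\label{l:tilt}
Let $\sigma\in U(\HH)$, let $0<t<1$, and let $\HH'$ be a finite tilt of $\HH$. If $\Im(e^{-i\pi t}Z)$ is positive on the simple objects of $\HH'$, then $\sigma_t\in U(\HH')$.
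\end{lemma}

\begin{proof}
The function is positive on the non-zero objects of $\T$ and negative on those of $\mathcal F$. As $\T$ is closed under quotients and $\mathcal F$ under subobjects, $\T\subseteq\PP(t,1)$ and $\mathcal F\subseteq\PP(0,t)$. Hence $\HH'\subseteq\PP(t,t+1)$.
\end{proof}

\section{Stability conditions over tame symmetric algebras}

In this section $A$ is any tame symmetric algebra. Our aim is the following.

\begin{theorem}\label{t:tame}
\begin{enumerate}[(a)]
\item The union of the chambers is dense in $\Stab(\D)$.
\item If $\PP(1)=0$ and $\Im Z(Q)\neq0$ for some perfect complex $Q$, then $\sigma=(Z,\PP)$ lies in a chamber.
\end{enumerate}
In particular, if $Z$ is non-zero on some projective module, then $\sigma_t$ lies in a chamber for all but countably many $t$.
\end{theorem}

We will show that a heart is finite by finding enough perfect complexes in it.

\subsection{Perfect complexes in a heart}

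\begin{lemma}\label{l:perfect}
Let $\HH$ be the heart of a bounded $t$-structure, and let $P_1,\dots,P_r$, $r\ge1$, be pairwise non-isomorphic indecomposable perfect complexes in $\HH$. Put $P=\bigoplus P_j$ and $\B=\{F\in\HH:\Hom(P,F)=0\}$.
\begin{enumerate}[(a)]
\item $\Hom(P,X[i])=0=\Hom(X[i],P)$ for $X\in\HH$ and $i\ne0$. Thus $P$ is projective and injective in $\HH$.
\item Each $P_j$ has a simple subobject $S_j$ which is a quotient of every non-zero quotient of $P_j$. We have $\hom(P_i,S_j)=\delta_{ij}$, so $r\le n$.
\item If $\B=0$ then $\HH$ is finite, with simple objects $S_1,\dots,S_r$. If $\B\neq0$ then $P$ has a non-zero subquotient in $\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) follows from~\eqref{e:CY}, since $\HH$ has no negative extensions.

(b) By~\eqref{e:CY} there is $0\ne f\in\End(P_j)$ with $fg=0$ for every radical map $g\colon P_i\to P_j$. Let $S_j$ be its image. As $P_i$ is projective, $\Hom(P_i,S_j)=f\Hom(P_i,P_j)$ has dimension $\delta_{ij}$. If $0\ne U\subseteq S_j$ then $\Hom(P_j,U)\neq0$ by~\eqref{e:CY}, so $U=S_j$. If $U\subsetneq P_j$ and $f(U)\neq 0$, then $f=fg$ for some $g$ factoring through $U$. Such a $g$ is radical, which is absurd. So $S_j$ is a quotient of $P_j/U$.

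(c) By (b) and induction on $\hom(P,X)$, every $X\in\HH$ has a finite filtration whose factors are among the $S_j$ or in $\B$. This gives the first claim. Suppose that $P$ has no non-zero subquotient in $\B$, and let $\mathcal S$ consist of the objects filtered by the $S_j$. Then $P\in\mathcal S$, and each object of $\mathcal S$ is both a quotient and a subobject of a power of $P$. By (a) and dimension shifting, there are no maps of any degree between $\mathcal S$ and $\B$, in either direction. So they generate complementary direct factors of $\D$. Since $A$ is connected, $\B=0$.
\end{proof}

\subsection{Tate cohomology}

The quotient of $\D$ by the perfect complexes is the stable module category~\cite{Buchweitz,Rickard}. Let $\tExt^i(X,Y)$ be the space of maps $X\to Y[i]$ in this quotient, and let $\hh^i(X,Y)$ be its dimension. Auslander--Reiten duality gives $\hh^i(X,Y)=\hh^{-1-i}(Y,X)$. Approximating $Y$ by brutal truncations of its projective resolution and using~\eqref{e:CY}, one obtains the standard exact sequence
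\begin{equation}\label{e:tate}
D\Hom(Y[i],X)\to\Hom(X,Y[i])\to\tExt^i(X,Y)\to D\Hom(Y[i+1],X).
\end{equation}

Tameness enters through the next lemma. Its proof is a stable version of the dimension count by which de la Pe\~na~\cite{dlP} showed that Tits forms of tame algebras are weakly non-negative.

\begin{lemma}\label{l:ineq}
For all $X,Y\in\D$ and $i\in\mathbb Z$,
\[
|\hh^{i}(X,Y)-\hh^{i-2}(X,Y)|\le 2\sqrt{\hh^0(X,X)\,\hh^0(Y,Y)}.
\]
\end{lemma}

\begin{proof}
By shifting and duality, it is enough to bound $\hh^0(X,Y)-\hh^1(Y,X)$ from above when $X$ and $Y$ are modules. Let $M$ be the sum of $Y$ and the injective hull of $X$. The injective maps form a non-empty open set $V\subseteq\Hom(X,M)$. Fix $f\in V$ with cokernel $C$, and let $V_C\subseteq V$ consist of the maps with cokernel isomorphic to $C$. Projecting the variety of exact sequences $0\to X\to M\to C\to0$ to each of its two maps gives
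\[
\dim V_C\le \hom(M,C)+\hom(X,X)-\hom(C,C).
\]
Let $R'$ and $R$ be the images of $\Hom(X,M)$ and $\Hom(M,C)$ in $\Hom(X,C)$. The inequality says that $V_C$ has codimension at least $\dim R'-\dim R$. Both subspaces contain all maps which factor through a projective-injective module. Modulo these maps, $R'$ has dimension at least $\hh^0(X,Y)-\hh^0(X,X)$, and $R$ has dimension at most $\hh^0(Y,C)\le\hh^0(Y,Y)+\hh^1(Y,X)$. So $V_C$ has codimension at least
\[
\kappa(X,Y)=\hh^0(X,Y)-\hh^1(Y,X)-\hh^0(X,X)-\hh^0(Y,Y).
\]
As $A$ is tame, the modules of dimension $d=\dim C$ belong, up to isomorphism, to finitely many algebraic families with at most $d$ parameters. Hence some $V_C$ has codimension at most $d$, and $\kappa(X,Y)\le\dim M$.

Now replace $X,Y$ by $X^a,Y^b$. The left-hand side is a quadratic form in $(a,b)$ and the right-hand side is linear. So $\kappa(X^a,Y^b)\le0$ for all positive $a,b$, which is the required bound.
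\end{proof}

\subsection{Rational stability conditions}

Call $\sigma$ \emph{rational} if $Z$ takes values in $\mathbb Q+i\mathbb Q$. Such $\sigma$ are dense. Fix one, and write $\HH=\PP(0,1]$, $\T=\PP(1)$ and $\mu=\Im Z$. Since $Z$ has discrete image, both the Serre subcategory $\T$ and the quotient $\HH/\T$ have finite length. Each object has a largest subobject in $\T$, and it follows that $\HH$ is noetherian. Each simple object of $\HH/\T$ is represented by some $L\in\HH$ with no non-zero subobject in $\T$. Its multiplicity $[-:L]$ is a linear form on $K_0(\D)$, and $\mu=\sum_L\mu(L)[-:L]$.

\begin{proposition}\label{p:rational}
Suppose that $[Q:L]\ne0$ for some perfect complex $Q$. Then there is an indecomposable perfect complex $P_L\in\PP(0,1)$ with $\hom(P_L,F)\ge[F:L]$ for all $F\in\HH$.
\end{proposition}

\begin{proof}
Suppose first that $L$ has a simple subobject $S$. Let $I$ be the injective hull of $S$ in the locally noetherian category $\operatorname{Ind}\HH$. If $\Hom(X,I)\ne0$ then $S$ is a subquotient of $X$. By induction, $\hom(X,I)\le[X:L]$ for all $X\in\HH$. So $X\mapsto D\Hom(H^0_\HH X,I)$ is a homological functor on $\D$ whose values on all the shifts of an object have finite total dimension. Every such functor is represented by a perfect complex~\cite{Chen}. This complex lies in $\HH$, by~\eqref{e:CY}. Let $P_L$ be an indecomposable summand of it with $\Hom(P_L,S)\ne0$. By Lemma~\ref{l:perfect}, every non-zero quotient of $P_L$ maps onto $S\notin\T$. So $\Hom(P_L,\T)=0$, and then $\Hom(\T,P_L)=0$. Hence $P_L\in\PP(0,1)$, and $\hom(P_L,-)$ is an additive function on $\HH/\T$ which is positive on $L$. Thus $P_L$ is as required.

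Otherwise there is an infinite chain $L=L_0\supsetneq L_1\supsetneq\cdots$. We show that $[-:L]$ then vanishes on perfect complexes. Every proper quotient of $L_j$ lies in $\T$. So $L_j$ is stable, $\mu(L_j)=\mu(L)$ and $\Re Z(L_j)\to\infty$. In particular the phases of the $L_j$ tend to $0$.

Let $|X|$ be the total dimension of the cohomology modules of $X$. Then $|L_j|\to\infty$. The cohomology modules of objects of $\HH$ lie in a fixed range of degrees. So, for fixed $W\in\D$ and $i$, both $\hom(X,W[i])$ and $\hh^i(X,W)$ are $O(|X|)$ for $X\in\HH$. Taking limits along a non-principal ultrafilter, put
\[
\nu_i(W)=\lim_j \hh^i(L_j,W)/|L_j|.
\]
By~\eqref{e:tate} we have $\hh^0(L_j,L_j)\le1$. So $\nu_i=\nu_{i+2}$ by Lemma~\ref{l:ineq}.

\emph{Step 1: $\nu=\nu_0-\nu_1$ is a linear form on $K_0(\D)$ which vanishes on perfect complexes.}
For a triangle $W'\to W\to W''\to$, let $r_i$ be the limit of the ranks of the connecting maps $\tExt^i(L_j,W'')\to\tExt^{i+1}(L_j,W')$, divided by $|L_j|$. The long exact sequence gives $\nu(W)-\nu(W')-\nu(W'')=r_{2i+1}-r_{2i-1}$ for every $i$. The $r_i$ are bounded, so this difference is zero. The vanishing on perfect complexes is clear.

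\emph{Step 2: $\nu\ne0$, and $\nu(W)=\lim_j\hom(L_j,W)/|L_j|$ for $W\in\HH$.}
For large $j$ we have $\Hom(W,L_j)=0$, by comparing phases. Then~\eqref{e:tate} gives $\hh^i(L_j,W)=\hom(L_j,W[i])$ for $i\ge-1$. So $\nu_1(W)=\nu_{-1}(W)=0$, and the formula follows. If $\nu=0$, then $\lim_j\hom(L_j,W[i])/|L_j|=0$ for all $i$ and all $W\in\HH$, and hence for all $W\in\D$. This fails for $W=DA$, since $\sum_i\hom(L_j,DA[i])=|L_j|$.

\emph{Step 3: $\nu$ vanishes on each simple object $W$ of $\T$.}
Put $c=\hom(L_j,W)$, and let $N$ be the kernel of the canonical epimorphism $L_j\to W^c$. Since $\Hom(W,L_j)=0$, Lemma~\ref{l:ineq} and~\eqref{e:tate} give
\[
\dim\Ext^1(W,L_j)\ge\hh^{-1}(W,L_j)-2=c-2,\qquad \dim\Ext^1(L_j,L_j)\le3 .
\]
From the exact sequence $\Hom(N,L_j)\to\Ext^1(W^c,L_j)\to\Ext^1(L_j,L_j)$ we get
\[
c(c-2)-3\le\hom(N,L_j)\le\hom(N,L)=O(|N|).
\]
But $|N|\le|L_j|+c|W|=O(|L_j|)$. Hence $c=O(|L_j|^{1/2})$, and $\nu(W)=0$.

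Finally, if $L'$ represents a different simple object of $\HH/\T$ and has no non-zero subobject in $\T$, then $\Hom(L_j,L')=0$, so $\nu(L')=0$. Therefore $\nu$ is a non-zero multiple of $[-:L]$, and Step 1 finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tame}(a)]
Let $\mathcal U$ be a non-empty open set. Choose $\sigma\in\mathcal U$ for which the number $r$ of indecomposable perfect complexes in $\PP(0,1)$ is maximal. This is possible since $r\le n$. There is a rational point of $\mathcal U$ with $\mu(A)\neq0$, and so with $[A:L]\ne0$ for some $L$. Hence $r\ge1$ by Proposition~\ref{p:rational}.

Apply Lemma~\ref{l:perfect} to these $r$ complexes and the heart of $\sigma$. Suppose $\B\ne0$. Then $P$ has a finite filtration with a non-zero factor $F\in\B$. After a small rotation, all the factors lie in $\PP(0,1)$. So the factors and the $P_j$ lie in $\PP'(0,1)$ for some nearby rational $\sigma'\in\mathcal U$. In the heart of $\sigma'$, the object $F$ is still a subquotient of $P$, and $\mu'(F)>0$. Thus $[P:L]\ge[F:L]>0$ for some $L$. Proposition~\ref{p:rational} gives $P_L\in\PP'(0,1)$ with $\Hom(P_L,F)\ne0$. It is not one of the $P_j$, which contradicts the maximality of $r$.

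Hence $\B=0$. The heart of $\sigma$ is finite, and its simple objects lie in $\PP(0,1)$ because they are subobjects of $P$.
\end{proof}

\subsection{Arbitrary stability conditions}

For a perfect complex $P$ put $\|P\|=\sum_i\hom(P,(A/\rad A)[i])$. This is the number of indecomposable summands in the terms of its minimal representative.

\begin{lemma}\label{l:sublinear}
For each perfect complex $Q$ there is a constant $C$ such that $|\chi(P,Q)|\le C\|P\|^{1/2}$ for all indecomposable summands $P$ of tilting complexes.
\end{lemma}

\begin{proof}
The form $\chi$ identifies real linear forms on $K_0(\D)$ with real combinations of classes of perfect complexes. Every such form $\theta$ is $\Im Z$ for some stability condition: rotate by $\frac12$ the point of the standard chamber with $Z(S)=i-\theta(S)$ on the simple modules. On a chamber, $\Im Z$ is a positive combination of the summands of a tilting complex, so it has positive square under $\chi$. By Theorem~\ref{t:tame}(a), the symmetric form $\chi$ is therefore positive semidefinite. Hence $\chi(P,Q)^2\le\chi(Q,Q)\hom(P,P)$.

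An algebra derived equivalent to $A$ is symmetric and stably equivalent to $A$~\cite{Rickard,Rickard2}, so it is tame~\cite{Krause}. Thus $\End(P)$ is local, symmetric and tame. By the classification of such algebras \cite[III.1]{Erdmann}, its radical layers have dimension at most $2$. The radical of the ring of chain endomorphisms of the minimal complex $P$ acts nilpotently on the underlying vector space, which has dimension at most $\|P\|\dim A$. So $\hom(P,P)\le2\|P\|\dim A$.
\end{proof}

The next argument is modelled on Poincar\'e recurrence: in a region of bounded area, a long strip must be thin.

\begin{proof}[Proof of Theorem~\ref{t:tame}(b)]
Choose $\sigma^q\to\sigma$ with $\sigma^q\in U(\HH^q)$, and write $\mu^q=\Im Z^q$ and $\mu=\Im Z$. Let $P^q_1,\dots,P^q_n$ be the indecomposable projective objects of $\HH^q$. Then $\mu^q=\sum_jw^q_j\chi(P^q_j,-)$ with $w^q_j>0$. Applying this to the $\HH^q$-cohomology objects of $S=A/\rad A$ gives
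\[
\sum_j w_j^q\|P_j^q\|=\sum_i\mu^q(H^i_{\HH^q}S)\le\ms_{\sigma^q}(S).
\]
The right-hand side is bounded. The phases of $S$ are also bounded, so the terms of the $P^q_j$ lie in a fixed range of degrees.

There are only finitely many complexes $P$ with given terms and $\Hom(P,P[1])=0$, since they have open orbits in the variety of complexes~\cite{JSZ}. Passing to a subsequence and renumbering, we may assume that $P^q_j=P_j$ is constant for $j\le r$, and that $\|P^q_j\|\to\infty$ for $j>r$. By Lemma~\ref{l:sublinear},
\begin{equation}\label{e:thin}
w^q_j\,\chi(P_j^q,Q)\longrightarrow0\qquad(j>r,\ Q\text{ perfect}).
\end{equation}
Since $\mu$ is non-zero on some perfect complex, $r\ge1$. By continuity, $P=\bigoplus_{j\le r}P_j$ lies in $\PP[0,1]$. As $\PP(1)=0$, this category equals $\PP(0,1)$ and is the heart of $\sigma$.

Apply Lemma~\ref{l:perfect}, and suppose that $P$ has a finite filtration with a non-zero factor $F\in\B$. For large $q$ all the factors lie in $\HH^q$. So
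\[
\mu^q(F)=\sum_{j>r}w^q_j\hom(P^q_j,F)\le\sum_{j>r}w^q_j\,\chi(P^q_j,P),
\]
which tends to $0$ by~\eqref{e:thin}. But $\mu^q(F)\to\mu(F)>0$. Hence $\B=0$, and $\sigma$ lies in a chamber.
\end{proof}

\begin{corollary}\label{c:components}
Every component of $\Stab(\D)$ contains a chamber. Two chambers lie in the same component if and only if their hearts are joined by a finite chain of finite hearts, each a tilt or inverse tilt of the one before.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{t:tame}(a). The locus where $Z$ vanishes on all perfect complexes is a proper analytic subset of each component, so removing it disconnects nothing. By Theorem~\ref{t:tame}(b), its complement is covered by the connected open sets $\bigcup_tU(\HH)_t$. If two of these meet, then some $\sigma$ and $\sigma_t$ lie in the two chambers. Dividing the rotation into generic steps of length less than $1$ gives a chain of finite tilts.

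Conversely, let $\HH'$ be a finite tilt of $\HH$. Choose $\sigma\in U(\HH)$ with $-\Re Z$ positive on the simple objects of $\HH'$. Then $\sigma_{1/2}\in U(\HH')$ by Lemma~\ref{l:tilt}.
\end{proof}

\section{Flat surfaces and derived equivalences of Brauer graph algebras}

\subsection{The flat surface of a Brauer graph}

Let $E$ be the set of edges of $\G$, and let $Z\in\mathbb H^E$. We also regard $Z$ as a central charge, with $Z(S_e)=Z_e$. For a vertex $v$ and $h\in v$, let $B_v\subset\mathbb C$ be a doubly infinite broken line whose consecutive sides are the vectors $\dots,Z_{\bar h},Z_{\overline{sh}},Z_{\overline{s^2h}},\dots$. We label the sides by the corresponding half-edges. Let $C_v$ be the closed region to the right of $B_v$, modulo translation by $Z(\rho_v)$. Glue the sides $h$ and $\iota h$ by a map of the form $z\mapsto c-z$, and add a point at the infinite end of each $C_v$.

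The result is a compact Riemann surface with a meromorphic quadratic differential induced by $dz^2$. We denote it by $X(\G,Z)$. It has a double pole for each vertex, which we label by the multiplicity. The corners of the $C_v$ meet in one marked point for each face. A face of perimeter $p$ gives cone angle $p\pi$, that is, a point of order $p-2$. The differential is the square of a $1$-form exactly when $\G$ is bipartite. The horizontal rays from the corners cut the surface into strips, one for each edge.

Let $\Q(\G)$ be the moduli space of all such differentials with the same discrete data: the orders of the marked points, the multiset of labels on the double poles, and whether or not the differential is a square. We regard it as an effective complex orbifold. Write $X_t$ for $X$ with its flat coordinate multiplied by $e^{-i\pi t}$. A \emph{saddle connection} is a straight segment joining marked points and containing none in its interior. We call $X$ \emph{saddle-free} if it has no horizontal saddle connection. We use the standard description of trajectories and period coordinates.

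\begin{proposition}\label{p:strips}
{\rm(See \cite[\S11]{Strebel}, \cite[\S\S3--4]{BS}, \cite[\S2]{HKK}.)}
For $X\in\Q(\G)$, the rotation $X_t$ is saddle-free for all but countably many $t$. A saddle-free $X$ is a union of horizontal strips, and so equals $X(\G',Z')$ for a pair $(\G',Z')$ which is unique up to isomorphism. The maps $Z'\mapsto X(\G',Z')_t$ form an atlas of orbifold charts for $\Q(\G)$. The group of such a chart consists of the permutations of the edges induced by automorphisms of $\G'$.
\end{proposition}

The edges of $\G'$ are the strips, and its half-edges are their ends, in their cyclic order around the poles. The number $Z'_\gamma\in\mathbb H$ is the vector between the marked points on the two sides of the strip $\gamma$. By Theorem~\ref{t:OZ}, the graphs $\G'$ which occur are exactly those for which $A_{\G'}$ is derived equivalent to $A_\G$.

\subsection{The tilting complex of a rotation}

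Fix $Z\in\mathbb H^E$ and $0<t<1$ such that $X(\G,Z)_t$ is saddle-free, and write it as $X(\G',Z')$. We call $\theta(z)=\Im(e^{-i\pi t}z)$ the \emph{height} of $z$. An edge $e$ of $\G$ is \emph{positive} or \emph{negative} according to the sign of $\theta(Z_e)$, which is non-zero. We also have $\theta(Z(\rho_v))\neq0$, as otherwise $C_v$ would contain closed leaves. Let $\varepsilon_v$ be its sign.

Choose one leaf inside each strip of $X(\G',Z')$, and identify these leaves with the edges $\gamma$ of $\G'$. A \emph{crossing} is a point $x$ where a chosen leaf meets one of the glued sides $e$. It has the sign of $e$, and we put $P_x=P_e$. A crossing gives two points on the boundaries of the $C_v$, one on each half-edge of $e$. We order $B_v$ from bottom to top, using the words \emph{earlier} and \emph{later}. Note that the gluing reverses the order on a side.

Leaves are lines of constant height. So they meet $C_v$ in pieces of two kinds, which we describe in the plane.
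\begin{enumerate}[(i)]
\item A \emph{chord} joins a point $y$ on a positive side to the first later point $y^+$ of the same height. The point $x=y^+$ is on a negative side, and we write $y=x^-$.
\item A \emph{ray} runs from a boundary point to the pole. If $\varepsilon_v=1$, the point is on a positive side and all later points are higher. If $\varepsilon_v=-1$, it is on a negative side and all earlier points are higher.
\end{enumerate}
The rays at $v$ are the half-edges of $\G'$ at $v$, and their cyclic order is that of their boundary points.

If $y$ lies on a side $h$ of $B_v$, and $x$ lies $j\geq0$ sides later, let $a(y,x)\colon P_x\to P_y$ be the path $a(h,j)$. It is the identity if $j=0$. Define a two-term complex $T=\bigoplus_\gamma T_\gamma$ over $\Lambda_\G$ by
\[
T^{-1}=\bigoplus_{x\text{ negative}}P_x\ \xrightarrow{\ d\ }\ T^0=\bigoplus_{y\text{ positive}}P_y,\qquad d=\sum_{\text{chords}}a(y,y^+).
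\]
Here $T_\gamma$ is the summand given by the crossings on $\gamma$.

\begin{remark}
Two-term complexes of this shape are the signed walks of~\cite{AAC} and the laminates of~\cite{AY}. What we need beyond their rigidity is the endomorphism algebra, together with its edge labels. The use of $\Lambda_\G$ and of its trace form to compute it follows the idea of ribbon graph orders in~\cite{Gnedin}.
\end{remark}

For a map $f=(f^{-1},f^0)$ of degree zero, put $\partial f=df^{-1}-f^0d$. If $x,y$ are crossings on the same edge $\bar h$, let $1_{yx}\colon P_x\to P_y$ be the identity, regarded as such a map. Then $\partial1_{yx}=\partial_h1_{yx}+\partial_{\iota h}1_{yx}$, where $\partial_h$ is the term coming from a chord on the side $h$. Explicitly, $\partial_h1_{yx}$ is $-a(y,x^+)$ if the edge is positive and $a(y^-,x)$ if it is negative. It is zero if the chord in question does not exist.

\begin{lemma}\label{l:slide}
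If $x$ is not later than $y$ on the side $h$, there is a map $f(x,y,h)$ of degree zero with $\partial f(x,y,h)=\partial_{\iota h}1_{yx}$. It is obtained by following the two leaves in the direction $h$. It is the sum of $1_{yx}$, of an identity for each further side which they cross together, and of at most one non-trivial path between endpoints of chords.
\end{lemma}

\begin{proof}
If $\partial_h1_{yx}=0$, take $1_{yx}$. Otherwise, suppose first that the edge is positive. Then $x$ is not higher than $y$, and $x^+$ exists. So $y^+$ exists and is not later than $x^+$, and $a(y,x^+)=a(y,y^+)\,p$ with $p=a(y^+,x^+)$. If $p$ is a non-trivial path, the relations of $\Lambda_\G$ give $\partial p=a(y,y^+)\,p$, and we take $1_{yx}+p$. If not, then $x^+$ and $y^+$ lie on one side $h'$, and $x^+$ is not later than $y^+$ on $\iota h'$. We then take $1_{yx}+f(x^+,y^+,\iota h')$.

If the edge is negative, then $x$ is not lower than $y$, and $y^-$ exists. So $x^-$ exists and is not earlier than $y^-$, and $a(y^-,x)=p\,a(x^-,x)$ with $p=a(y^-,x^-)$. In the same way, we add either $p$ or $f(x^-,y^-,\iota h')$. The recursion stops, since each leaf has finitely many crossings.
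\end{proof}

\begin{lemma}\label{l:rigid}
Over $A_\G$ we have $\Hom(T,T[i])=0$ for $i\neq0$.
\end{lemma}

\begin{proof}
By~\eqref{e:CY} it is enough to treat $i=1$. The space $\Hom(T^{-1},T^0)$ is spanned by paths $a(y,x)$, where $y$ is a positive point of some $B_v$ and $x$ is a later negative point.

If $x$ is not higher than $y$, then $y^+$ exists and is not later than $x$. If they lie on different sides, then $a(y,x)=\partial a(y^+,x)$. If they lie on one side $h'$, then $a(y,x)=\partial f(x,y^+,\iota h')$.

If $x$ is higher than $y$, then $x^-$ exists and is later than $y$. Then $-a(y,x)$ equals $\partial a(y,x^-)$ if $y$ and $x^-$ lie on different sides, and equals $\partial f(x^-,y,\iota h')$ if they lie on one side $h'$.
\end{proof}

\begin{lemma}\label{l:end}
Over $A_\G$ we have $\End(T)^{\rm op}\cong A_{\G'}$, with $T_\gamma$ corresponding to the edge $\gamma$.
\end{lemma}

\begin{proof}
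For each vertex $v$ define a functor $\Phi_v$ from $\Lambda_\G$ to vector spaces over $k(u)$. The space $\Phi_vP_e$ has a basis indexed by the half-edges of $e$ at $v$. For $h\in v$, the map $a_h$ sends the basis vector $sh$ to $u$ times the basis vector $h$. All other matrix entries are zero. Then $\lambda_\G(f)$ is the sum over $v$ of the coefficient of $u^{\ell(v)}$ in $\tr\Phi_vf$.

The complex $\Phi_vT$ is the direct sum of an acyclic complex for each chord in $C_v$ and a one-dimensional complex for each ray. So its cohomology has the rays at $v$ as a basis, and lies in degree $0$ or $-1$ according to $\varepsilon_v$. For a chain map $f\colon T\to T$ over $\Lambda_\G$, put $\lambda(f)=\lambda_\G(f^0)-\lambda_\G(f^{-1})$. This depends only on the homotopy class of $f$ over $A_\G$, and
\begin{equation}\label{e:trace}
\lambda(f)=\sum_v\varepsilon_v\cdot\big(\text{coefficient of }u^{\ell(v)}\text{ in }\tr H^*\Phi_vf\big).
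\end{equation}

Let $\eta$ be a ray at $v$, with boundary point $y\in B_v$. Let $x$ be the boundary point of the next ray $\eta'$, and suppose that it lies $j_\eta\geq0$ sides later. The $j_\eta$ at $v$ add up to $\val_\G(v)$. If $j_\eta>0$, put $b_\eta=a(y,x)$. If $x$ and $y$ lie on one side $h$, put $b_\eta=f(x,y,\iota h)$. No chords start or end at these two boundary points, so $\partial b_\eta=0$ in both cases.

We claim that, on the cohomology of the $\Phi_wT$, the map $b_\eta$ sends $\eta'$ to $u^{j_\eta}\eta$ and kills all other rays. By Lemma~\ref{l:slide}, there can be another matrix entry between two rays only if $j_\eta=0$ and the two leaves cross the same sides all the way to their other ends. In that case the band between them contains no marked point. They would then be distinct leaves of one strip, whereas we chose only one. This proves the claim.

Send the arrows of $\G'$ to the $b_\eta$. By~\eqref{e:trace}, $\lambda$ takes the value $\varepsilon_v$ on each path going exactly $m(v)$ times around a vertex $v$ of $\G'$, and vanishes on all other closed paths. After rescaling one $b_\eta$ at each vertex, $\lambda$ becomes $\lambda_{\G'}$. The paths' relations over $A_\G$ form an ideal on which $\lambda_{\G'}$ vanishes. So the subalgebra of $\End(T)^{\rm op}$ generated by the $b_\eta$ and the projections onto the $T_\gamma$ maps onto $A_{\G'}$.

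Finally, $\chi(T,\rho_v)$ is the number of positive minus the number of negative boundary points of $C_v$. This equals $\varepsilon_v\val_{\G'}(v)$. By Lemma~\ref{l:rigid} and~\eqref{e:cartan},
\[
\dim\End(T)=\chi(T,T)=\sum_vm(v)\val_{\G'}(v)^2=\dim A_{\G'}.
\]
So the subalgebra is everything, and the surjection is an isomorphism.
\end{proof}

\begin{proposition}\label{p:rotation}
The complex $T$ is a tilting complex over $A_\G$. Let $\sigma$ be the point of the standard chamber with central charge $Z$. Then $\sigma_t$ lies in the chamber of $T$, and its central charge on the simple object $S_\gamma$ associated with $T_\gamma$ is $Z'_\gamma$.
\end{proposition}

\begin{proof}
The graphs $\G$ and $\G'$ have the same perimeters, and so the same number of edges. By Lemmas~\ref{l:rigid} and~\ref{l:end}, $T$ is a rigid two-term complex with $n$ non-isomorphic indecomposable summands. It is therefore tilting \cite[\S3]{AIR}.

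The saddle connection $e$ passes through a sequence of strips of $X(\G',Z')$, once for each of its crossings. Lay these strips out in the plane. Consecutive strips are glued along a horizontal ray starting at a marked point, so their marked points on the common line coincide. Adding up the vectors across the strips gives
\[
e^{-i\pi t}Z_e=\sum_\gamma\chi(T_\gamma,S_e)\,Z'_\gamma .
\]
On the other hand, $[S_e]=\sum_\gamma\chi(T_\gamma,S_e)[S_\gamma]$, and this matrix of coefficients is invertible. Hence $e^{-i\pi t}Z(S_\gamma)=Z'_\gamma\in\mathbb H$, and Lemma~\ref{l:tilt} applies.
\end{proof}

\subsection{The space of stability conditions}

Now let $\D=D^b(A_\G)$. By Theorem~\ref{t:OZ} and Lemma~\ref{l:labels}, each finite heart $\HH$ determines a Brauer graph $\G_\HH$ whose edges are the simple objects of $\HH$. Let $R\subseteq K_0(\D)\otimes\mathbb R$ be the span of the perfect complexes.

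\begin{lemma}\label{l:residue}
Every point of a chamber has a semistable object whose class is a non-zero element of $R$. No stability condition on $\D$ has $Z(R)=0$.
\end{lemma}

\begin{proof}
Let $\sigma\in U(\HH)$, and let $v$ be a vertex of $\G_\HH$. For each $h\in v$ there is a uniserial module with composition factors $\bar h,\overline{sh},\dots,\overline{s^{\val(v)-1}h}$ from the top down. Its class is $\rho_v\in R$. The numbers $\Im\big(Z(S_{\bar h})/Z(\rho_v)\big)$, $h\in v$, have sum zero. So we can choose $h$ such that all partial sums starting from $h$ are non-negative. The corresponding module is semistable.

Now let $\sigma$ be arbitrary. By the support property, there is a constant $C$ with $\|[X]\|\le C\ms_\sigma(X)$ for all $X$. By Theorem~\ref{t:tame}(a), there are points $\sigma'$ of chambers arbitrarily close to $\sigma$. For each of them there is $0\ne\rho\in R$ with $\|\rho\|\le2C|Z'(\rho)|$. If $Z(R)=0$, this fails as soon as $\|Z'-Z\|<1/(2C)$.
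\end{proof}

\begin{theorem}\label{t:main}
Let $\G$ be a Brauer graph with at least two edges. There is a unique map $\Pi\colon\Stab(\D)\to\Q(\G)$ which commutes with rotations and is given on each chamber $U(\HH)$ by $\Pi(\sigma)=X(\G_\HH,Z)$. It has the following properties.
\begin{enumerate}[(a)]
\item $\Pi$ is a surjective holomorphic covering of orbifolds, and its fibres are the orbits of the group $\Aut(\D)$ of linear triangle autoequivalences. Thus
\[
\Stab(\D)/\Aut(\D)\cong\Q(\G).
\]
\item $\sigma$ has a semistable object of phase $t$ if and only if $\Pi(\sigma)$ has a saddle connection in the direction $e^{i\pi t}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:residue} and Theorem~\ref{t:tame}, for every $\sigma$ the rotation $\sigma_t$ lies in a chamber for all but countably many $t$. This gives uniqueness. For existence we must check that $X(\G_{\HH'},Z')=X(\G_\HH,Z)_t$ whenever $\sigma\in U(\HH)$ and $\sigma_t\in U(\HH')$, where $Z'$ is the central charge of $\sigma_t$.

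A small rotation inside a chamber just rotates the regions $C_v$. So we may perturb $t$ and assume that $X(\G_\HH,Z)_t$ is saddle-free. We may also assume $t>0$. Divide $[0,t]$ into steps of length less than $1$, each ending at a saddle-free rotation. The claim now follows by applying Lemma~\ref{l:end} and Proposition~\ref{p:rotation} at each step.

(b) We may take $t=0$. Choose $0<t'<1$ with $\sigma_{-t'}$ in a chamber. If $\Pi(\sigma)$ is saddle-free, then Proposition~\ref{p:rotation} shows that $\sigma$ lies in a chamber, so $\PP(0)=0$. Conversely, suppose $\PP(0)=0$. By Lemma~\ref{l:residue} applied to $\sigma_{-t'}$, there is a semistable object with class in $R$, so $\Im Z$ is non-zero on $R$. By Theorem~\ref{t:tame}(b), $\sigma$ lies in a chamber, and $\Pi(\sigma)$ is saddle-free.

(a) By Lemma~\ref{l:labels}, $\Pi$ is invariant under $\Aut(\D)$. Suppose $\Pi(\sigma)=\Pi(\sigma')$. After a common rotation, $\sigma\in U(\HH)$ and $\sigma'\in U(\HH')$. By Proposition~\ref{p:strips} there is an isomorphism $\G_\HH\cong\G_{\HH'}$ matching the central charges. It induces an isomorphism of the endomorphism algebras of the two tilting complexes. Hence it induces an autoequivalence taking $\sigma$ to $\sigma'$.

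Every saddle-free point of $\Q(\G)$ has the form $X(\G',Z')$, with $A_{\G'}$ derived equivalent to $A_\G$. So it is in the image of $\Pi$, and by rotating we see that $\Pi$ is surjective. Lastly, consider the image of the chart $Z'\mapsto X(\G',Z')_t$. Its preimage is the disjoint union of the sets $U(\HH)_t$ with $\G_\HH\cong\G'$, and on each of these $\Pi$ is the chart itself. So $\Pi$ is a covering of orbifolds.
\end{proof}

\begin{remark}
The theorem says that the derived equivalence invariants of Theorem~\ref{t:OZ} are precisely the data which specify a stratum. Strata can be disconnected, and the theorem reaches all of their components. We have not determined the group of deck transformations of $\Pi$.
\end{remark}

\section{Cluster algebras and angulations}

Choose $Z$ so that one edge $e$ has strictly smaller phase than the others, and let $t$ be slightly larger than that phase. The heart of $\sigma_t$ is then the tilt at the simple module $S_e$. So $T$ is the mutation of $A_\G$ at $P_e$, and $\G'$ is obtained from $\G$ by the Kauer move at $e$~\cite{Kauer}. In other words, Kauer moves are the crossings of the generic walls of the chambers. For a triangulation, all faces have perimeter $3$ and the graph is not bipartite, so we obtain the following.

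\begin{corollary}
Let $A$ be the Brauer graph algebra, with all multiplicities $1$, of a triangulation of a closed surface of genus $g$ with $N$ marked points. Then $\Stab(D^b(A))/\Aut(D^b(A))$ is the moduli space of quadratic differentials in genus $g$ with simple zeros, $N$ double poles and no other poles.
\end{corollary}

These are the generic differentials which Bridgeland and Smith~\cite{BS} attach to the same marked surface, and in their setting the generic walls are cluster mutations. The agreement of Kauer moves with mutations, observed in~\cite{MS}, thus reflects the fact that both are wall-crossings in one moduli space. The Jacobian algebras of closed surfaces are, with a few small exceptions, themselves tame and symmetric~\cite{GLS,Ladkani}. So Theorem~\ref{t:tame} and Corollary~\ref{c:components} apply to them as well.

For an $m$-angulation of an $N$-gon, with the boundary edges included as in~\cite{MS}, the space $\Q(\G)$ consists of the differentials $p(z)^{m-2}q(z)^{-2}dz^2$ up to affine changes of coordinate. Here $p$ and $q$ are coprime and have simple roots, $\deg q=N$ and $\deg p=(N-2)/(m-2)$. For the dual tree, or any Brauer tree with $n$ edges and multiplicities $1$, it consists of the differentials $q(z)^{-2}dz^2$ with $q$ having $n+1$ simple roots. Both cases are covered by the next statement.

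\begin{corollary}
If $\G$ has genus $0$, then every component of $\Stab(D^b(A_\G))$ has contractible universal cover.
\end{corollary}

\begin{proof}
Ordering the $n+2$ poles and marked points gives a finite cover of $\Q(\G)$. This cover is a $\mathbb C^*$-bundle over the moduli space $M_{0,n+2}$, and so it is an aspherical manifold. By Theorem~\ref{t:main}, each component of $\Stab(\D)$ has the same universal cover.
\end{proof}

We make no such claim in higher genus, where strata of differentials need not be aspherical~\cite{CHQY}.

\section{Choice of hypotheses and counter-examples}

\subsection{A wild symmetric algebra}

Let $A$ be the trivial extension of the path algebra of the quiver with two vertices and three parallel arrows. Its Cartan matrix is
\[
\begin{pmatrix}2&3\\3&2\end{pmatrix}.
\]
The class $x=[P_1]-\sqrt2\,[P_2]$ has $\chi(x,x)=6-6\sqrt2<0$. As in the proof of Lemma~\ref{l:sublinear}, there is a stability condition $\sigma$ with $\Im Z=\chi(x,-)$. This form is injective on $K_0(\D)$, so $\sigma$ satisfies the hypotheses of Theorem~\ref{t:tame}(b). But $\Im Z$ has positive square on every chamber. So a neighbourhood of $\sigma$ meets no chamber, and both parts of Theorem~\ref{t:tame} fail without tameness.

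\subsection{Two vertices joined by two edges}

For this graph, $X(\G,Z)$ is the flat cylinder $\mathbb C/\mathbb Z(Z_1+Z_2)$, with marked points $0$ and $Z_1$. If $Z_1$ and $Z_2$ are not parallel, there is a saddle connection with vector $Z_1+j(Z_1+Z_2)$ for every $j\in\mathbb Z$. These directions accumulate at the direction of $Z_1+Z_2$. By Theorem~\ref{t:main}(b), a rotation past that direction crosses infinitely many walls. So a rotation cannot in general be followed one Kauer move at a time. This is why Proposition~\ref{p:rotation} constructs its tilting complex in a single step.

\end{document}
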